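# Extensions that preserve conductors in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borger proved that the Kato–Artin conductor of a character is unchanged by pullback to the generic residual perfection. I determine exactly which extensions of a complete discrete valuation ring preserve the conductors of all Galois representations. More generally, I determine which ones lose no class of degree $q$ in the cohomology of the ramification groups. The condition is injectivity on the $q$-th exterior power of the cotangent space. There is no restriction on the characteristic or on the degree of imperfection.

## Introduction

Let $A$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$, and residue field $k$ of characteristic $p>0$. When $k$ is imperfect, one can try to measure ramification after pulling back to a ring with a simpler residue field. Borger [Bo1] proved that the Kato–Artin conductor $\operatorname{ar}(\chi)$ of a character survives pullback to the generic residual perfection $A^{\mathrm g}$.

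His theorem has since been extended in two directions. Saito [Sa1, Sa2] introduced the cotangent space
$$\mathcal C_A=H_1(\mathbb L_{\bar k/A}).$$
He proved that an extension preserves the Abbes–Saito ramification groups $G_K^r$ if it is *tangentially dominant*, that is, injective on the symmetric algebra of $\mathcal C_A$. This applies to $A^{\mathrm g}$ and covers representations of any rank. Ooe [Oo] treated Kato's groups $H^q(K)=H^q(K,\mathbf Q/\mathbf Z(q-1))$. For $p>2$ he attached to each wild class a characteristic form, which governs its conductor under pullback.

This paper treats higher rank and higher degree together, and gives a condition that is both necessary and sufficient. Write $K^r$ for the fixed field of $G_K^r$. All filtrations are indexed using the valuation of $K$.

**Theorem.** *Let $B/A$ be an extension of complete discrete valuation rings, and let $L$ and $l$ be the fraction field and residue field of $B$. Let $q\geq1$, and let $r>1$ be rational. The following are equivalent.*

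1. *The map $\bigwedge^q_{\bar k}\mathcal C_A\to\bigwedge^q_{\bar l}\mathcal C_B$ is injective.*
2. *The map $H^q(K^r)\to H^q(L^r)$ is injective.*

*If they hold, then $\operatorname{ar}(\chi_L)=\operatorname{ar}(\chi)$ for every wild $\chi\in H^q(K)$, except possibly when $p=2$, $q\geq 2$ and $\operatorname{ar}(\chi)=\operatorname{sw}(\chi)=2$.*

For $q=1$, condition (2) says that $G^r_L\to G^r_K$ is surjective. In characteristic zero, for any $q$, it says that $H^q(G^r_K,\mathbf F_p)\to H^q(G_L^r,\mathbf F_p)$ is injective.

**Corollary A.** *Suppose $B/A$ has ramification index one and $l$ is perfect. Let $(t_i)$ lift a $p$-basis of $k$, and write $t_i\equiv[\bar t_i]+[c_i]\pi \bmod \pi^2$ using Teichmüller lifts in $B$. Then $B/A$ preserves the Artin conductor of every Galois representation if and only if $1$ and the $c_i$ are linearly independent over $\bar k$.*

Tangential dominance asks that the $c_i$ be algebraically independent, as they are for $A^{\mathrm g}$.

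**Corollary B.** *For every $p$ and $q$, there is an extension of ramification index one, with residue field of $p$-rank $q-1$, that satisfies (2) for all $r$ and preserves the Kato–Artin conductor of every wild class in $H^q(K)$.*

Over a residue field of smaller $p$-rank, every class of degree $q$ is tame. The exception in the theorem does occur (5.2), and for $q\geq2$ one cannot allow arbitrary coefficients in (2) (6.3). I do not claim that (1) is necessary if one asks only about classes defined over $K$ itself.

The idea of the proof is that passing from $K$ to $K^r$ expands the lattice of one-forms by $\pi^{-r}$, equally in all directions. The Swan conductor of a class is the pole order of a $q$-form, and the class dies once the expansion has absorbed the pole. Taking the leading coefficient of the form gives a functorial isomorphism
$$\{\chi\in H^q(K^r):\chi_{K^s}=0\text{ for all }s>r\}\ \cong\ \mathfrak m^{-qr}/\mathfrak m^{>-qr}\otimes\textstyle\bigwedge^q\mathcal C_A ,$$
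from which the equivalence follows. For $q=1$, an injection of this kind is due to Saito [Sa1], and the implication from (1) to (2) can be read off from its functoriality. For $p>2$, the last assertion of the theorem can be read off from [Oo, Theorem 0.1].

Section 1 computes the lattice. Section 2 recalls Kato's theory and gives his refined Swan conductor some extra precision. These are combined in section 3, and section 4 proves the equivalence. Section 5 deals with the Kato–Artin conductor, and section 6 with the corollaries.

## Conventions

An *extension* of $K$ is a henselian discretely valued field $M\supset K$ whose valuation extends that of $K$. We normalize $v(\pi)=1$ and never renormalize. Thus conductors and indices of ramification groups over $M$ are the usual ones divided by the ramification index.

We fix compatible separable closures. The valuation ring, residue field and completion of $\bar K$ are $\bar O$, $\bar k$ and $C$. In any valued field, $\mathfrak m^j$ and $\mathfrak m^{>j}$ are defined by $v\geq j$ and $v>j$. Indices of ramification groups are rational.

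*Coordinates* on $A$ are a family $(t_i)_{i\in S}$ in which $t_0=\pi$ and the other $t_i$ lift a $p$-basis of $k$. The set $S$ may be infinite. Put $\hat e=pv(p)/(p-1)$, so that $1<\hat e\leq\infty$. Signs written $\pm$ depend only on degrees.

## 1. The cotangent space

**1.1.** We use the following facts from [Sa1, §1.1]. There is a functorial map $\tilde d:A\to\mathcal C_A$ satisfying the Leibniz rule. The difference $\tilde d(a+b)-\tilde da-\tilde db$ is $\tilde dp$ times a universal polynomial in $\bar a^{1/p}$ and $\bar b^{1/p}$, which vanishes if $\bar a\bar b=0$. The $\tilde dt_i$ form a $\bar k$-basis, and
$$\mathcal C_A/\bar k\,\tilde d\pi=\Omega^1_k\otimes\bar k .$$
If $v(p)>1$, then $\mathcal C_A=\Omega^1_A\otimes\bar k$ and $\tilde d=d$.

**1.2.** Put $D=\Omega^1_{\bar O/A}$ and $R=\bar O/\pi$. The description of $D$ that follows goes back to Fontaine [Fo] and Hyodo [Hy].

The ring $\bar O$ is a filtered union of generically étale complete intersections over $A$. Hence $\mathbb L_{\bar O/A}$ is the torsion module $D$ in degree zero. The same holds over a finite separable extension $M$, so $\Omega^1_{O_M/A}\otimes\bar O\to D$ is injective.

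By tilting, $R$ is the quotient of a perfect ring by a non-zero-divisor, so $\mathbb L_{R/\mathbf F_p}\cong R[1]$. Also $\mathbb L_{R/k}=D\otimes^{\mathrm L}_Ak$. The triangle for $\mathbf F_p\to k\to R$ therefore shows that $D$ is divisible, and gives an exact sequence
$$0\to R\to D[\pi]\xrightarrow{\ \partial\ }\Omega^1_k\otimes R\to0. \tag{1.2.1}$$
Explicitly, if $\pi\theta=\sum b_j\,da_j$ in $\Omega^1_{\bar O}$ with $a_j\in A$, then $\partial\theta=\pm\sum b_j\,d\bar a_j$.

Let $\mathcal L=\operatorname{Hom}_A(K/A,D)$ and $V=\mathcal L[1/\pi]$. Then $\mathcal L$ is a torsion-free $O_C$-module, $V/\mathcal L=D$, and $\mathcal L/\pi$ is free over $R$. Since $\mathbb L_{\bar k/\bar O}=0$, we have functorial identifications
$$\mathcal C_A=\operatorname{Tor}_1^{\bar O}(D,\bar k)=\mathcal L\otimes\bar k .$$

For $\eta\in\bigwedge^qV$, put $v(\eta)=\sup\{j:\eta\in\mathfrak m^j\bigwedge^q\mathcal L\}$. If this supremum is finite, it is rational and attained, because $\bigwedge^q\mathcal L/\pi$ is free.

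**1.3.** Let $M/K$ be finite and separable, and write $O_M=A[X_1,\dots,X_N]/I$. The *tube* $Y_x(M/K)$ is the part of the unit polydisc where $v(f)\geq x$ for all $f\in I$. By [AS, §3], its geometric connected components correspond to the $G^x_K$-orbits on the zeros of $I$.

For $x>1$, the group $G_K^x$ lies in the wild inertia group, and $K^x=\bigcup_{y<x}K^y$ [AS, 3.7, 3.8]. For any extension $L$ we have $K^x\subset L^x$ [KS, 4.3].

**1.4. Lemma.** *Let $M\subset K^x$ be finite over $K$.*

*(a) The module $\Omega^1_{O_M/A}\otimes\bar O$ is killed by an element of valuation less than $x$.*

*(b) For $b>0$, we have $M^b\subset K^{x+b}$.*

*Proof.* Since $O_M$ is regular, $I$ is generated at the maximal ideal by $N$ elements $f_1,\dots,f_N$. They make the completed local ring of $A[X]$ finite and flat, of degree $[M:K]$, over a power series ring in $N$ variables over $A$. So if $v(\alpha)=x$, the map $f/\alpha$ from $Y_x(M/K)$ to the unit polydisc is finite and flat of that degree.

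There are $[M:K]$ components, so each maps isomorphically. Let $\xi\in O_M^N$ be the tautological zero. Its component is parametrized by some $\phi\in O_C\langle Z_1,\dots,Z_N\rangle^N$ with
$$\phi(0)=\xi,\qquad f(\phi(Z))=\alpha Z .$$
Differentiating shows that $\alpha f'(\xi)^{-1}$ is an integral matrix, so $\alpha$ kills the differentials. We may first decrease $x$ slightly, and this proves (a).

For (b), let $M'\subset M^b$ be finite over $M$, and extend $X$ to a system of generators of $O_{M'}$. Let $W$ be the component of $Y_{x+b}(M'/K)$ through the tautological zero. On $W$ we have $X=\phi(Z)$ with $v(Z)\geq b$, and hence $v(X-\xi)\geq b$. So $W$ lies in $Y_b(M'/M)$, and every zero in $W$ has $X=\xi$. As $M'\subset M^b$, there is only one such zero. ∎

**1.5. Lemma.** *Let $1<y<x$, where $y=c/e$ and $p\nmid e$. Let $\varpi^e=\pi$. There are units $u_i$ $(i\in S)$ of $K^x$ and elements $\tau_i\in\mathcal L$ such that*
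$$du_i=\varpi^{-c}\tau_i\quad\text{in }V/\mathcal L$$
*and the $\tau_i$ form a basis of $\mathcal L/\pi$. Every $dt_i$ is divisible by $\pi$ in $\Omega^1_{O_{K^x}}$. The field $K^x$ has value group $\mathbf Q$ and residue field $\bar k$.*

*Proof.* Put $\epsilon=x-y$. Every sufficiently large power $Q$ of $p$ satisfies
$$v\tbinom Qj+(j-1)\epsilon>y\qquad(1\leq j\leq Q).$$
Consider $g=Y^Q-\mu Y-t$, with $t$ integral and $0<v(\mu)\leq y$. If $v(g(Y))\geq v(\mu)+\epsilon$ at an integral point $Y$, then Hensel's lemma gives exactly one root $Y'$ with $v(Y-Y')\geq\epsilon$.

Choose solutions of
$$u_i^Q-\varpi^cu_i=t_i\quad(i\neq0),\qquad z^Q-\varpi^{c-e+1}z=\varpi,$$
and put $u_0=1+z$. The rings $A[\varpi,u_i]$ are discrete valuation rings.

At a point $(\Pi,Y)$ of the tube of radius $x$ for $(\varpi,u_i)$ or $(\varpi,z)$, exactly one conjugate $\varpi'$ satisfies $v(\Pi/\varpi'-1)\geq x-1$. Replace $\Pi$ by $\varpi'$ in the second equation. That equation then holds to precision $x$ in the case of $u_i$, and $x-1+1/e$ in the case of $z$. In both cases the precision is $v(\mu)+\epsilon$. So the tube is covered by disjoint polydiscs, one around each zero, and $u_i\in K^x$. Since $Q$ can be arbitrarily large and $K^x$ contains all tame extensions, the last assertion follows.

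Now take differentials in $\Omega^1_{O_{K^x}}$. For $i\neq0$ we get
$$(\varpi^c-Qu_i^{Q-1})\,du_i=-dt_i-\tfrac ce\,\varpi^{c-e}u_i\,d\pi .$$
The element $z$ has an Eisenstein minimal polynomial $h=\sum h_jZ^j$ over $A$. Transitivity of the different gives $v(h'(z))=y$, and
$$h'(z)\,dz=-\sum z^j\,dh_j .$$
The right side is a unit times $d\pi$, modulo $\pi$. So $d\pi$ is divisible by $\pi$, and then so is every $dt_i$.

The same equations show that $\varpi^c$ kills each $du_i$ in $D$. For $i\neq0$, the map $\partial$ sends $(\varpi^c/\pi)du_i$ to a unit times $d\bar t_i$. It sends $(\varpi^c/\pi)dz$ to zero. This last element has annihilator exactly $(\pi)$, so it generates the submodule $R$ in (1.2.1). Hence the $(\varpi^c/\pi)du_i$ form a basis of $D[\pi]$. ∎

**1.6. Proposition.** *Let $x>1$ and $F=K^x$. Then*
$$\Omega^1_{O_F/A}\otimes\bar O=\mathfrak m^{>-x}\mathcal L/\mathcal L,\qquad \Omega^q_{O_F}\otimes R\cong\bigl(\mathfrak m^{>-qx}\textstyle\bigwedge^q\mathcal L\bigr)\otimes R .$$

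*Proof.* In the first equality, 1.4(a) gives one inclusion. The other follows from 1.5 on letting $y$ tend to $x$.

The $dt_i$ generate $\Omega^1_A/\pi$, so 1.5 also gives $\Omega^1_{O_F}/\pi=\Omega^1_{O_F/A}/\pi$. Since $\mathcal L\subset\pi\mathfrak m^{>-x}\mathcal L$, we obtain the second formula for $q=1$. Now take exterior powers. ∎

## 2. Kato's theory

**2.1.** Let $M$ be an extension of $K$. In characteristic $p$, the $p$-part of $H^q(M)$ is defined by logarithmic de Rham–Witt sheaves [Ka, §1].

Let $\omega^1_M$ be the module of logarithmic differentials of $O_M$. It is the quotient of $O_M\otimes_{\mathbf Z}M^\times$ by the relations that make $f\mapsto df=f\,d\log f$ additive on $O_M$. Write $\omega^q_M$ for its exterior powers and $\bar\omega^q_M$ for their reductions to the residue field. Let $\tilde M$ be the henselization of $M(T)$ for the Gauss valuation.

We recall the following from [Ka, 3.8, §§5–6]; see also [Bo1, §2].

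(a) A class $\chi\in H^q(M)$ has $\operatorname{sw}(\chi)\leq n$ if and only if $\{\chi,1+z\}=0$ for every $z$ with $v(z)>n$ in every extension of $M$. The class is *tame* if $\operatorname{sw}(\chi)=0$ and *wild* otherwise. A tame class dies over a tame extension.

(b) If $\operatorname{sw}(\chi)\leq n$ and $0<n\in v(M^\times)$, there is a unique $\kappa_n(\chi)\in\mathfrak m^{-n}\otimes\bar\omega^q_M$ such that
$$\{\chi,1+z\}=\lambda\bigl(z\kappa_n(\chi)\bigr)$$
for all $z$ with $v(z)\geq n$ in extensions of $M$. Here
$$\lambda(a\,d\log f_1\wedge\dots\wedge d\log f_q)=\{[a],f_1,\dots,f_q\},$$
where $[a]$ now denotes the unramified Artin–Schreier character of $\bar a$. The map $\kappa_n$ is additive and functorial. It vanishes exactly when $\operatorname{sw}(\chi)<n$.

(c) If $0\neq\theta\in\bar\omega^q_M$, then $\lambda(T\theta)\neq0$ over $\tilde M$.

By (b), Swan conductors are unchanged in tame extensions and in $\tilde M$.

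Let $\chi\in H^q(K)$ be wild, with $n=\operatorname{sw}(\chi)$. Its *Kato–Artin conductor* is $\operatorname{ar}(\chi)=n$ if $\pi^n\kappa_n(\chi)$ lies in $\Omega^q_k$, and $\operatorname{ar}(\chi)=n+1$ otherwise.

**2.2.** For the rest of this section, assume that $M$ contains a primitive $p$-th root of unity $\zeta$ if it has characteristic zero. For $v(a)>-\hat e$, let $[a]\in H^1(M,\mathbf Z/p)$ be the Artin–Schreier class of $a$ in characteristic $p$, and the Kummer class of $1+(\zeta-1)^pa$ in characteristic zero. This extends the notation above.

For $0\leq m<\hat e$, the $p$-torsion classes in $H^q(M)$ with $\operatorname{sw}\leq m$ are generated by the symbols $\{[a],f_2,\dots,f_q\}$ with $v(a)\geq-m$. This is [Ka, 3.2, 4.1], which rests on [BK].

**2.3. Lemma.** *Let $\chi$ and $n$ be as in 2.1(b).*

*(a) We have $\kappa_n\{\chi,f\}=\pm\kappa_n(\chi)\wedge d\log f$.*

*(b) If $v(w)>0$, then $\operatorname{sw}\{\chi,1+wT\}=\max(0,\operatorname{sw}(\chi)-v(w))$.*

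*(c) If $0<m<\hat e$ lies in $v(M^\times)$ and $v(a)\geq-m$, then $\kappa_m[a]=\pm da$.*

*Proof.* Part (a) follows from 2.1(b). By [Bo1, 4.2], for non-zero $w,z$ in the maximal ideal we have
$$\{1+w,1+z\}\equiv-\{1+wz,-w\}$$
modulo symbols $\{1+z',f\}$ with $v(z')>v(wz)$. This gives the upper bound in (b). When $n=\operatorname{sw}(\chi)>v(w)$, it also shows that the refined Swan conductor of $\{\chi,1+wT\}$ is $\pm\kappa_n(\chi)\wedge d(wT)$, which is not zero.

In characteristic zero, the same identity with $w=(\zeta-1)^pa$ gives (c), since $1+\mathfrak m^{>\hat e}$ consists of $p$-th powers. In characteristic $p$, part (c) is [Ka, 3.7]. ∎

For $\eta\in\mathfrak m^{-n}\otimes\omega_M^q$, let $\operatorname{pol}_M(\eta)$ be the infimum of those $j\leq n$ for which $\eta$ comes from $\mathfrak m^{-j}\otimes\omega^q_M$.

**2.4. Lemma.** *For $0\leq b<\hat e/2$, the formula for $\lambda$ defines a functorial homomorphism*
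$$\Phi:\mathfrak m^{-b}\otimes\omega^q_M\to H^{q+1}(M).$$
*Over $\tilde M$ we have $\operatorname{sw}\Phi(T\theta)=\max(0,\operatorname{pol}_M\theta)$.*

*Proof.* Since $2b<\hat e$, the class $[a]$ is additive in $a\in\mathfrak m^{-b}$.

We have $\{[a],-1\}=0$. This needs an argument only for $p=2$ in characteristic zero, and there $v(2)=\hat e/2>\operatorname{sw}[a]$. So the symbol is alternating in the $f_i$.

We also have $\{[a],a\}=0$. In characteristic zero this is the Steinberg relation, and in characteristic $p$ it holds because $a$ is a norm. Hence $\{[af],f\}=-\{[af],a\}$ is additive in $f\in O_M$. This shows that $\Phi$ is well defined.

Let $m=\max(0,\operatorname{pol}_M\theta)$. Then $\operatorname{sw}\Phi(T\theta)\leq m$. If $m>0$, a preimage of $\theta$ in $\mathfrak m^{-m}\otimes\omega^q_M$ has non-zero reduction. By 2.3, this reduction is, up to sign, the coefficient of $dT$ in $\kappa_m\Phi(T\theta)$. ∎

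The next result is a weak analogue, in any degree, of the refinements in [Ma] and [KLS]; compare [KM] in characteristic $p$. The auxiliary class in its proof is Borger's. The use of additivity is Kato's [Ka, 5.7], and appears also in [Oo].

**2.5. Proposition.** *Let $n,b\in v(M^\times)$ satisfy $0<b<\frac12\min(n,\hat e)$, and let $\chi\in H^q(M)$ have $\operatorname{sw}(\chi)\leq n$. There is an $\eta\in\mathfrak m^{-n}\otimes\omega^q_M$ such that*
$$\{\chi,1+z\}-\Phi(z\eta)\ \text{ is tame} \tag{2.5.1}$$
*for every $z$ with $v(z)\geq n-b$ in every extension of $M$. For any such $\eta$ and any extension $M'$ of $M$,*
$$\max(\operatorname{sw}(\chi_{M'}),\,n-b)=\max(\operatorname{pol}_{M'}\eta,\,n-b). \tag{2.5.2}$$

*Proof.* Fix $w\in M$ with $v(w)=n-b$. Call a class $\psi(T)$ over $\tilde M$ *additive* if $\psi(T+T')=\psi(T)+\psi(T')$ over the two-variable Gauss extension. Call it *linear* if both $\psi$ and $\{\psi,T\}$ are additive.

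The class $\psi_0=\{\chi,1+wT\}$ is additive because $2v(w)>n$. It is linear because $\{\psi_0,T\}=-\{\psi_0,-w\}$. By 2.3 it has $\operatorname{sw}\leq b$. Every $\Phi(T\theta)$ with $\theta\in\mathfrak m^{-b}\otimes\omega^q_M$ is also linear, because $\{[aT],T\}=-\{[aT],a\}$.

Let $\psi$ be linear of degree $q+1$, with $0<m=\operatorname{sw}(\psi)\leq b$. I claim that subtracting some $\Phi(T\theta)$ lowers its conductor. Write
$$\kappa_m(\psi)=\alpha(T)+dT\wedge\beta(T),$$
where $\alpha$ and $\beta$ do not involve $dT$. Additivity gives $\beta(T+T')=\beta(T)$, so $\beta$ is constant. After subtracting $\Phi(T\theta)$ for a lift $\theta$ of $\pm\beta$, we may assume $\beta=0$. The same argument, applied to $\{\psi,T\}$, shows that $\alpha(T)=T\alpha_0$ with $\alpha_0$ constant.

Choose $\mu\in M$ of valuation $m$. Write $\mu\alpha_0=\sum a_j\,d\log f_j$, where the $a_j$ are units and the $f_j$ are tuples in $M^\times$. With $z=\mu T'/T$, the Steinberg relation gives
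$$0=\{\psi,1+z,-z\}=\sum_j\Bigl\{[a_jT'],\,f_j,\,\frac{\mu}{a_jT}\Bigr\}=\lambda(T'\gamma),$$
where $\gamma=\sum a_j\,d\log f_j\wedge d\log(\mu/a_jT)$. By 2.1(c), we have $\gamma=0$. Its $d\log T$ component shows that $\alpha_0=0$, which proves the claim.

By induction, $\psi_0-\Phi(T\theta)$ is tame for some $\theta$. Let $c\in O_{M'}$. Pull this class back to $\tilde M'$ along $T\mapsto T+c$ and along $T\mapsto T$, and subtract. We find that $\{\chi,1+wc\}-\Phi(c\theta)$ is tame over $\tilde M'$, and hence over $M'$. So $\eta=\theta/w$ satisfies (2.5.1).

For (2.5.2), take $z=wT$ in $\tilde M'$ and apply 2.3(b) and 2.4. ∎

## 3. Some lemmas

**3.1.** Let $x>1$. The group $H^q(K^x)$ is $p$-primary. It is the colimit of the groups $H^q(M)$, where $M\subset K^x$ is finite over $K$. For $\chi\in H^q(K^x)$, put
$$\sigma_x(\chi)=\inf_M\operatorname{sw}(\chi_M).$$
For $y\geq x$, write $\sigma_y(\chi)$ for $\sigma_y(\chi_{K^y})$. It is non-increasing in $y$.

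Let $n$ and $b$ be rational, with
$$\sigma_x(\chi)<n,\qquad 0<b<\tfrac12\min(n,1).$$
For large $M$, the hypotheses of 2.2 and 2.5 hold and $\operatorname{sw}(\chi_M)<n$. The form given by 2.5 then has pole order less than $n$. It therefore comes from an ordinary differential form $\eta\in\mathfrak m^{-n}\otimes\Omega^q_{O_M}$. We call any ordinary form satisfying (2.5.1) over such an $M$ an *$(n,b)$-form for $\chi$*.

Write $\eta=\sum a\,df_1\wedge\dots\wedge df_q$ with $f_i\in O_M$. Replace each $df_i$ by a lift to $V$ of its image in $D=V/\mathcal L$. We denote the result by $\hat\eta\in\bigwedge^qV$.

**3.2. Lemma.** *For any $\eta\in\mathfrak m^{-n}\otimes\Omega^q_{O_M}$, any choice of $\hat\eta$, and any $y\geq x$,*
$$\max\Bigl(\inf_{M'\subset K^y}\operatorname{pol}_{M'}\eta,\ n-1\Bigr)=\max\bigl(-v(\hat\eta)-qy,\ n-1\bigr). \tag{3.2.1}$$
*If $\eta$ is an $(n,b)$-form for $\chi$, then*
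$$\max(\sigma_y(\chi),\,n-b)=\max(-v(\hat\eta)-qy,\,n-b). \tag{3.2.2}$$

*Proof.* If pole orders are measured with $\Omega^q$ in place of $\omega^q$, then (3.2.1) follows from 1.6 and the faithful flatness of $\bar O$ over $O_{K^y}$.

To compare the two pole orders, let $\pi'$ be a uniformizer of $M'$. There is a map $\omega^1_{M'}\to\Omega^1_{O_{M'}}$ sending $d\log(u\pi'^j)$ to $\pi'\,du/u+j\,d\pi'$. Both of its composites with the natural map are multiplication by $\pi'$. So the two pole orders differ by at most $qv(\pi')$, and this tends to zero as $M'$ grows.

Equation (3.2.2) now follows from (2.5.2). ∎

**3.3. Lemma.** *If $\sigma_x(\chi)=0$, then $\chi$ dies over $K^y$ for every $y>x$.*

*Proof.* First suppose $p\chi=0$. Choose $M$ with uniformizer $\pi'$ such that $p\chi_M=0$ and such that $m=\operatorname{sw}(\chi_M)$ satisfies
$$m+v(\pi')<\min(1,y-x).$$
By 2.2, the class $\chi_M$ is killed by a compositum of cyclic extensions whose characters have Swan conductor at most $m$. Kato's Swan conductor of a character equals its logarithmic Abbes–Saito conductor [KS, Theorem 1.3]. The non-logarithmic conductor exceeds it by at most $v(\pi')$ [AS, 3.15]. So these extensions lie in $M^{y-x}$, and hence in $K^y$ by 1.4(b).

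If $\chi$ has order $p^j$, apply this to $p^{j-1}\chi$ and an index between $x$ and $y$, and use induction on $j$. ∎

**3.4. Proposition.** *The number $s=x+\sigma_x(\chi)/q$ is rational, and $\chi$ dies over $K^y$ for every $y>s$. If $s>x$, then $\chi_{K^s}\neq0$.*

*Proof.* By 3.3, we may assume that $\sigma=\sigma_x(\chi)$ is positive. Choose $n$ and $b$ as in 3.1 with $n-b<\sigma-\frac13\min(\sigma,1)$. Then (3.2.2) shows that $\sigma=-v(\hat\eta)-qx$, which is rational. It also shows that
$$\sigma_y(\chi)=q(s-y)\qquad\text{for }0\leq q(y-x)\leq\tfrac13\min(\sigma,1).$$
Repeating the argument from the right endpoint, we obtain this formula for all $x\leq y<s$.

Hence $\sigma_s(\chi)=0$, and 3.3 gives the vanishing. On the other hand, $\chi$ is non-zero over each $K^y$ with $y<s$, and therefore over their union $K^s$. ∎

## 4. The proof: ramification groups

For $r>1$, put
$$\operatorname{Gr}^q_r(K)=\{\chi\in H^q(K^r):\chi_{K^s}=0\text{ for all }s>r\}.$$

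**4.1. Theorem.** *There is an isomorphism*
$$\operatorname{ch}:\operatorname{Gr}^q_r(K)\ \xrightarrow{\ \sim\ }\ \mathfrak m^{-qr}/\mathfrak m^{>-qr}\otimes_{\bar k}\textstyle\bigwedge^q\mathcal C_A$$
*that commutes with all extensions of complete discrete valuation rings.*

*Proof.* *Construction.* Let $\chi\in\operatorname{Gr}^q_r(K)$. Lift it to $H^q(K^x)$, where $1<x<r$ and $\delta=q(r-x)\leq\frac13$. By 3.4, the lift has $\sigma_x\leq\delta$, with equality if and only if $\chi\neq0$.

Put $n=5\delta/4$ and $b=\delta/2$, and let $\eta$ be an $(n,b)$-form for the lift. Since $n-b=3\delta/4<\delta$, equation (3.2.2) gives
$$v(\hat\eta)\geq-qr,\quad\text{with equality if and only if }\chi\neq0. \tag{4.1.1}$$
Let $\operatorname{ch}(\chi)$ be the class of $\hat\eta$ modulo $\mathfrak m^{>-qr}\bigwedge^q\mathcal L$.

*Independence of choices.* Let $x\leq x'<r$ satisfy $\delta'=q(r-x')>3\delta/4$. Carry out the construction at $x'$ with the restriction of the same lift, obtaining $\eta'$.

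Over a large field $M\subset K^{x'}$, both forms satisfy (2.5.1) for $v(z)\geq3\delta/4$. So $\Phi(wT(\eta-\eta'))$ is tame when $v(w)=3\delta/4$. By 2.4, we have $\operatorname{pol}_M(\eta-\eta')\leq3\delta/4<\delta'$. Then (3.2.1), applied at $x'$, gives $v(\hat\eta-\hat\eta')>-qr$.

Any two lifts of $\chi$ agree at some index less than $r$, and that index is reached in finitely many such steps. So $\operatorname{ch}$ is well defined.

Condition (2.5.1) is additive in the pair $(\chi,\eta)$, and it is stable under extension. Hence $\operatorname{ch}$ is additive. Taking $\delta$ small enough for both fields, we see that it is functorial. It is injective by (4.1.1).

*Surjectivity.* Fix $x,\delta,n,b$ as above, and note that $n<\hat e/2$. Take $y$, $u_i$ and $\tau_i$ as in 1.5, with $y$ so close to $x$ that $q(r-y)<n$. Let $i_1,\dots,i_q\in S$ be distinct, and let $\mu\in K^x$ be a $p$-th power of valuation $-q(r-y)$. Put
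$$a=\mu u_{i_1},\qquad\chi=\{[a],u_{i_2},\dots,u_{i_q}\}.$$
For $v(z)\geq n-b$, the element $az^2$ is integral. So, modulo tame classes, 2.4 gives
$$\{[a],1+z\}=\Phi\Bigl(\frac{az}{1+z}\,d\log z\Bigr)\equiv\{[az],z\}=-\{[az],a\}=-\{[az],u_{i_1}\}.$$
Therefore
$$\eta=\pm\mu\,du_{i_1}\wedge d\log u_{i_2}\wedge\dots\wedge d\log u_{i_q}$$
is an $(n,b)$-form for $\chi$, and
$$\hat\eta=\pm\frac{\mu\,\varpi^{-qc}}{u_{i_2}\cdots u_{i_q}}\ \tau_{i_1}\wedge\dots\wedge\tau_{i_q}$$
has valuation $-qr$. By (3.2.2) and 3.4, the class $\chi_{K^r}$ lies in $\operatorname{Gr}^q_r(K)$. Its image under $\operatorname{ch}$ is the class of $\hat\eta$.

Since $K^x$ has value group $\mathbf Q$ and residue field $\bar k$, the leading coefficient of $\mu$ is arbitrary. The $\tau_i$ reduce to a basis of $\mathcal C_A$, so these images generate the target as a group. ∎

We can now prove the equivalence in the theorem of the introduction.

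*Proof.* If (2) holds, then $\operatorname{Gr}^q_r(K)\to\operatorname{Gr}^q_r(L)$ is injective. By 4.1, this is (1).

Conversely, assume (1), and let $\chi\in H^q(K^r)$ be non-zero. Lift it to some $K^x$ with $1<x<r$ and apply 3.4. We obtain $s\geq r$ such that $\chi_{K^s}$ is a non-zero element of $\operatorname{Gr}^q_s(K)$. By (1) and 4.1, its image in $H^q(L^s)$ is non-zero. Hence the image of $\chi$ in $H^q(L^r)$ is non-zero. ∎

## 5. The proof: Kato's conductor

**5.1.** We need two facts about a wild class $\chi\in H^q(K)$ with $\operatorname{ar}(\chi)=\operatorname{sw}(\chi)=n$. First, $p$ divides $n$. Second, if $v(p)=1$, then $p=n=2$. See [Oo, 2.4, 2.5], which follow [BN, 2.17, 2.19].

*Proof of the last assertion of the theorem.* Assume (1). Let $\chi$ be wild, and put $n=\operatorname{sw}(\chi)$. Then $\dim\mathcal C_A\geq q$. Wedging with basis vectors shows that (1) holds in every degree at most $q$. In particular, $\tilde d\pi$ has non-zero image, so the ramification index is one.

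Suppose $\operatorname{ar}(\chi)=n+1$. Let $\beta\in\Omega^{q-1}_k$ be the residue of $\pi^n\kappa_n(\chi)$. By 1.1, $\beta\wedge\tilde d\pi$ is a well-defined non-zero element of $\bigwedge^q\mathcal C_A$. So $\beta$ remains non-zero over $l$, and $\operatorname{ar}(\chi_L)=n+1$.

Now suppose $\operatorname{ar}(\chi)=n$. If $\operatorname{sw}(\chi_L)=n$, then $\operatorname{ar}(\chi_L)=n$ by the functoriality of $\kappa_n$. If $\operatorname{sw}(\chi_L)=n-1$, then $\operatorname{ar}(\chi_L)=n$ because $p\nmid n-1$. It is therefore enough to exclude $\operatorname{sw}(\chi_L)\leq n-2$.

If $n=2$, then $p=2$, and only the case $q=1$ is being asserted. A wild character is non-trivial on some $G^s_K$ with $s>1$, so it stays wild by (2).

Let $n\geq3$. Then $v(p)\geq2$ and $\hat e>2$. Choose a finite tame extension $M$, as in 2.2, and $b\in v(M^\times)$ with
$$1<b<\min(2,\,n/2,\,\hat e/2).$$
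Let $\eta$ be given by 2.5.

Because $b\leq v(p)$, the ring $O_M/\mathfrak m^b$ is a truncated polynomial ring over its residue field. Since $M/K$ is tame, it follows that $\omega^q_M/\mathfrak m^b$ is free on the forms $d\log t_I$, where $I\subset S$ has $q$ elements. Likewise, $\omega^q_{ML}/\mathfrak m^b$ is free on the forms $d\log t'_J$, for coordinates $t'$ on $B$.

Write $\pi^n\eta\equiv\sum a_I\,d\log t_I$ modulo $\mathfrak m^b$. By (2.5.2), some $a_I$ is a unit. After multiplying by a suitable element of $O_M$, this sum therefore takes the form
$$\theta=\sum b_I\,dt_I,$$
with all $b_I$ integral and one of them a unit. Over $ML$, write $\theta\equiv\sum b'_J\,dt'_J$ modulo $\mathfrak m^b$. By (1) and the last sentence of 1.1, some $b'_J$ is a unit. The corresponding coefficient of $d\log t'_J$ has valuation at most $1$, which is less than $b$.

Hence $\operatorname{pol}_{ML}\eta>n-b$. By (2.5.2), we get $\operatorname{sw}(\chi_L)>n-b>n-2$. ∎

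**5.2. Example.** The exceptional case occurs. Let $p=q=2$, and put
$$K=\mathbf F_2(t_1,t_2)((\pi)),\qquad L=\mathbf F_2(u,w)^{\mathrm{perf}}(s)((\pi)).$$
Embed $K$ in $L$ by $t_1\mapsto w^2+u^2s+u\pi$ and $t_2\mapsto s$.

The three basis vectors of $\bigwedge^2\mathcal C_A$ map to $1$, $u$ and $u^2$ times $d\pi\wedge ds$. Since $u$ is transcendental over $k$, condition (1) holds.

The class $\chi=\{[t_1t_2/\pi^2],t_2\}$ has $\kappa_2(\chi)=\pi^{-2}dt_1\wedge dt_2$, so $\operatorname{ar}(\chi)=\operatorname{sw}(\chi)=2$. But
$$\chi_L=\{[(w/\pi)^2s],s\}+\{[(us/\pi)^2+us/\pi],s\}=0 .$$

## 6. Generic extensions

**6.1.** For a continuous complex representation $\rho$ of $G_K$, the Artin conductor is
$$\operatorname{Art}(\rho)=\int_0^\infty\operatorname{codim}\rho^{G^r_K}\,dr .$$
It is the classical conductor when $k$ is perfect. By Saito's theorem applied to $A^{\mathrm g}$, it is in general the conductor of [Bo2].

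*Proof of Corollary A.* By 1.1, the map $\mathcal C_A\to\mathcal C_B=\bar l\,\tilde d\pi$ sends $\tilde dt_i$ to $c_i\,\tilde d\pi$. So the linear independence in the statement is condition (1) for $q=1$.

A homomorphism of pro-$p$ groups is surjective if and only if it is injective on characters. So by the theorem, linear independence is equivalent to the surjectivity of $G^r_L\to G^r_K$ for all $r>1$.

If these maps are surjective, so is the map on wild inertia. Since the ramification index is one, so is the map on inertia. Hence all conductors agree. Conversely, suppose the conductors agree for the regular representation of each finite quotient of $G_K$. Then $G_L^r$ and $G_K^r$ have the same image in each such quotient for almost all $r$. By left continuity, this holds for all $r$. ∎

In particular, if $k$ is imperfect, no residually perfect extension with $l$ algebraic over $k$ has this property. Transcendence degree one is always enough. Indeed, take the Gauss extension $K(u)$, adjoin compatible $p$-power roots of $u$ and of each $t_i-\pi/(u-t_i)$ with $i\neq0$, and complete. Then $c_i=1/(u-\bar t_i)$.

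**6.2.** The following construction combines Borger's with that of [KS, 3.3]. Fix $j\geq0$. Take the Gauss extension of $K$ in variables $z_1,\dots,z_j$ and $c_{im}$, where $i\neq0$ and $0\leq m\leq j$. Adjoin compatible $p$-power roots of all the $c_{im}$ and of all the elements
$$t_i-c_{i0}\pi-\sum_{m\geq1}c_{im}z_m .$$
Let $K\langle j\rangle$ be the completion. It has coordinates $\pi,z_1,\dots,z_j$. By 1.1,
$$\tilde dt_i=c'_{i0}\,\tilde d\pi+\sum_{m\geq1}c_{im}\,\tilde dz_m, \tag{6.2.1}$$
where $c'_{i0}-c_{i0}$ is algebraic over the field generated over $k$ by the $z_m$ and the $c_{im}$ with $m\geq1$.

So the matrix of the cotangent map has one row $(1,0,\dots,0)$, and its other entries are algebraically independent over $\bar k$. Its minors of size $j+1$ are non-zero polynomials in these entries, and no two have a monomial in common. Hence (1) holds in degree $j+1$.

*Proof of Corollary B.* If $p>2$ or $q=1$, take $K\langle q-1\rangle$ and apply the theorem.

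Otherwise $p=2$. Put
$$K_1=K\langle q\rangle,\qquad K_2=K_1(w),\qquad w^4-\pi w=z_q .$$
The field $K_2$ has coordinates $\pi,z_1,\dots,z_{q-1},w$, and over it $\tilde dz_q=-\bar w\,\tilde d\pi$. Substituting this in (6.2.1) gives a matrix of the same kind with $q$ non-zero columns. So $K_2/K$ satisfies (1) in degree $q$. By the theorem, non-exceptional wild classes keep their Kato–Artin conductors over $K_2$. They remain non-exceptional, since their Swan conductors cannot increase.

Now let $\operatorname{ar}(\chi)=\operatorname{sw}(\chi)=2$. Over $K_1$, the form $\kappa_2(\chi)$ is a non-zero multiple of $dz_1\wedge\dots\wedge dz_q$. It vanishes over $K_2$, so $\operatorname{sw}(\chi_{K_2})\leq1$.

We have $(w+\pi h)^4\equiv w^4 \bmod\pi^3$ as polynomials in $h$. So by Hensel's lemma, the irreducible polynomial
$$W^4-\pi W-z_q(1+\pi^2T)$$
over $\tilde K_1$ has a root $w'\equiv w\bmod\pi$ in $\tilde K_2$. The norm of $w'/w$ to $\tilde K_1$ is $1+\pi^2T$. By the projection formula, $\{\chi,w'/w\}$ has corestriction $\{\chi,1+\pi^2T\}$, which is non-zero by 2.1(c).

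Hence $\chi_{K_2}$ is wild. So it has $\operatorname{sw}=1$ and $\operatorname{ar}=2$, and it is no longer exceptional. The field $K_2\langle q-1\rangle$ therefore has the required properties. ∎

For $q=1$, condition (2) implies injectivity on $H^1$ with coefficients in any $G_K^r$-module, since inflation is injective in degree one. In higher degree the corresponding statement is false.

**6.3. Proposition.** *Let $K$ have characteristic zero, and let $q\geq2$ and $r>1$. Suppose that (1) holds, that $k$ has $p$-rank at least $q$, and that $l$ has $p$-rank $q-1$. Then there is a finite $\mathbf F_p[G_K^r]$-module $N$ for which*
$$H^q(G^r_K,N)\to H^q(G^r_L,N)$$
*is not injective.*

*Proof.* Let $t=t_i$ for some $i\neq0$. Condition (1) holds in degree two, so $\bar t$ is not a $p$-th power in $l$.

The completion of $K(t^{1/p^\infty})$ retains at least $q$ of the coordinates of $K$. So by 4.1, some $\chi\in\operatorname{Gr}^q_r(K)$ remains non-zero over $K^r(t^{1/p^\infty})$. This class is killed by $p$, and it is defined over a finite extension $M\subset K^r$ of $K$.

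The discretely valued field $ML(t^{1/p^\infty})$ has residue field of $p$-rank $q-2$. So $\bar\omega^q$ vanishes for this field, and $\chi$ is tame over it. It follows that $\chi$ dies over $L^r(t^{1/p^j})$ for some $j$.

Let $H\subset G^r_K$ be the stabilizer of $t^{1/p^j}$. Since $G^r_L\to G^r_K$ is surjective, Shapiro's lemma shows that $N=\mathbf F_p[G^r_K/H]$ has the stated property. ∎

## References

[AS] A. Abbes and T. Saito, *Ramification of local fields with imperfect residue fields*, Amer. J. Math. 124 (2002), 879–920.

[BK] S. Bloch and K. Kato, *p-adic étale cohomology*, Publ. Math. IHÉS 63 (1986), 107–152.

[Bo1] J. Borger, *Kato's conductor and generic residual perfection*, arXiv:math/0112306.

[Bo2] J. Borger, *Conductors and the moduli of residual perfection*, Math. Ann. 329 (2004), 1–30.

[BN] M. Bright and R. Newton, *Evaluating the wild Brauer group*, Invent. Math. 234 (2023), 819–891.

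[Fo] J.-M. Fontaine, *Formes différentielles et modules de Tate des variétés abéliennes sur les corps locaux*, Invent. Math. 65 (1982), 379–409.

[Hy] O. Hyodo, *On the Hodge–Tate decomposition in the imperfect residue field case*, J. Reine Angew. Math. 365 (1986), 97–113.

[Ka] K. Kato, *Swan conductors for characters of degree one in the imperfect residue field case*, Contemp. Math. 83 (1989), 101–131.

[KLS] K. Kato, I. Leal and T. Saito, *Refined Swan conductors mod p of one-dimensional Galois representations*, arXiv:1809.01324.

[KS] K. Kato and T. Saito, *Coincidence of two Swan conductors of abelian characters*, Épijournal Géom. Algébrique 3 (2019), Article 15.

[KM] A. Krishna and S. Majumder, *Kato's ramification filtration via de Rham–Witt complex and applications*, arXiv:2601.12177.

[Ma] S. Matsuda, *On the Swan conductor in positive characteristic*, Amer. J. Math. 119 (1997), 705–739.

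[Oo] R. Ooe, *The characteristic form for Galois cohomology of henselian discrete valuation fields*, arXiv:2612.43160.

[Sa1] T. Saito, *Graded quotients of ramification groups of local fields with imperfect residue fields*, arXiv:2004.03768.

[Sa2] T. Saito, *A characterization of ramification groups of local fields with imperfect residue fields*, arXiv:2004.03770.
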